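\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Inn}{{\operatorname{Inn}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Characters of defect two]{On characters of defect two and subgroups of $\GL_2(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

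\begin{abstract}
We give short proofs of the theorems of Malle, Navarro and Sambale on characters
of defect two in $2$-blocks, $3$-blocks and $p$-solvable groups. No
classification of fusion systems and no computer calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$. A character $\chi\in\Irr(G)$ has
\emph{defect} $d$ if $|G|_p=p^d\chi(1)_p$. Its restriction to the $p$-regular
elements decomposes as
$$\chi^0=\sum_{\vhi\in\IBr(G)}d_{\chi\vhi}\vhi,$$
and $\IBr(\chi^0)$ denotes the set of those $\vhi$ which occur. For defects zero
and one this decomposition has been understood since the work of Brauer and
Nesbitt. For the next case, Malle, Navarro and Sambale \cite{MNS} put forward
the following bounds.

\begin{conjA}
 If $\chi\in\Irr(G)$ has defect two, then $|\IBr(\chi^0)|\le p^2-1$, and
 $d_{\chi\vhi}\le p$ for every $\vhi\in\IBr(G)$.
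\end{conjA}

They obtained two general results in this direction. The second is the main
theorem of their paper. As usual, $l(B)$ is the number of irreducible Brauer
characters in a block $B$.

\begin{thmB}
 Conjecture~A is true for $p$-solvable groups.
\end{thmB}

\begin{thmC}
 Let $B$ be a $p$-block which contains a character of defect two.
 \begin{enumerate}[\rm(a)]
  \item If $p=2$ and $B$ satisfies the Alperin--McKay conjecture, then
   $l(B)\le3$ and all decomposition numbers of $B$ are at most~$2$. Thus
   Conjecture~A holds in $B$.
  \item If $p=3$ and Robinson's ordinary weight conjecture is true, then
   $l(B)\le10$. It suffices that $B$ itself satisfies the ordinary weight
   conjecture and Alperin's weight conjecture.
 \end{enumerate}
\end{thmC}

The purpose of this note is to give a simpler proof of Theorem~C. It consists of
Lemma~\ref{aux} and Section~\ref{sec:C}. The same lemma also leads to a short
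proof of Theorem~B, which is given in Section~\ref{sec:solv} and is not needed
for Theorem~C.
\medskip

In \cite{MNS}, part~(b) is proved by going through the classifications of
fusion systems by Ruiz--Viruel \cite{RV} and D\'iaz--Ruiz--Viruel \cite{DRV}
(the latter was later completed in \cite{PS}), together with a theorem of
Watanabe and computations in GAP. We replace this by one inequality. If a
$p'$-subgroup $W$ of $\GL_2(p)$ has $k(W)$ conjugacy classes and $r$ orbits on
the projective line, then an averaging argument gives
$$k(W)+(p-1)r\le p^2+p-2.$$
For $p=3$ this reads $k(W)+2r\le10$. When $W$ is the inertial quotient of $B$,
the first summand bounds the number of weights attached to the defect group
$D$, and the second bounds the number of all other weights. Only one
configuration, with $|D|=81$, needs a separate argument. In fact we obtain the
bound $10$ on the number of weights for every saturated fusion system on a
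$3$-group of maximal class (Theorem~\ref{thm:w}). The finer bounds of
\cite[Cor.~3.8]{MNS} also follow (Corollary~\ref{cor:fine}).

For part~(a) one has to show that $|D:D'|=4$. The argument in \cite{MNS} uses
the Feit--Thompson theorem, Huppert's classification of the solvable doubly
transitive groups, and a theorem of K\"ulshammer on blocks with four characters.
We use instead that odd squares are congruent to $1$ modulo~$8$. Once $D$ is
known we quote the results of Brauer, Olsson and Erdmann on tame blocks, just
as in \cite{MNS}; we do not simplify that last step.
\medskip

Several of our steps have earlier sources. The bound on the number of height
zero characters in Theorem~\ref{thm:p2} is due to Landrock \cite{La}, who also
obtained congruences for this number; see \cite{NST} for more on blocks with
four such characters. Robinson \cite[Lemma~4.7]{Ro08} showed that his conjecture
forces $D$ to have maximal class. The work closest to ours is that of Parker and
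Semeraro \cite[\S4]{PS}, which contains Lemma~\ref{lem:rad} for essential
subgroups when $|D|\ge3^5$; see also Grazian and Parker \cite{GP}. We include
short proofs of what we need from these papers. Ruhstorfer \cite{Ru} has since
proved the Alperin--McKay conjecture for $p=2$, and a proof of Alperin's weight
conjecture has been announced in \cite{OAI}. Neither result is used here.

\section{$p$-solvable groups}   \label{sec:solv}

We use the notation of \cite{Isa} and \cite{N}. The first lemma serves both
this section and the next.

\begin{lem}   \label{aux}
 Let $W\le\GL_2(p)$, and let $Q\ne1$ be a $p$-group.
 \begin{enumerate}[\rm(a)]
  \item If $O_p(W)=1$, then $W$ is a $p'$-group or contains $\SL_2(p)$.
  \item If $W$ is a $p'$-group with $r$ orbits on the $p+1$ lines of
   $\mathbb{F}_p^2$, then
   $$k(W)+(p-1)r\le p^2+p-2.$$
   In particular, $k(W)\le p^2-1$.
  \item If $\eta\in\Irr(Q)$ and $|Q|\le p^2\eta(1)$, then either $|Q|\le p^2$,
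   or $\eta(1)=p$ and $Q$ is extraspecial of order $p^3$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a)~~Any two distinct Sylow $p$-subgroups of $\GL_2(p)$ generate $\SL_2(p)$.

(b)~~Let $f(w)$ be the number of lines fixed by $w\in W$. If $w$ is not scalar,
then its centraliser in $\GL_2(p)$ is a torus. Either this torus has order
$(p-1)^2$ and $f(w)=2$, or it has order $p^2-1$ and $f(w)=0$. In both cases
$$|C_W(w)|+(p-1)f(w)\le p^2-1.$$
For each of the at most $p-1$ scalars in $W$, the left hand side equals
$|W|+p^2-1$. Averaging over $W$ gives $k(W)+(p-1)r\le(p^2-1)+(p-1)$.

(c)~~This follows from $\eta(1)^2<|Q|\le p^2\eta(1)$.
\end{proof}

The proof of Theorem~B follows the reductions in \cite[\S2]{MNS}.
Lemma~\ref{aux}(b) takes the place of the $k(GV)$-theorem, and the next lemma
takes the place of the calculations with character tables.

\begin{lem}   \label{lem:mult}
 Let $S$ be $\SL_2(p)$ or one of its $p'$-subgroups, and let $\beta\in\Irr(S)$
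 have defect zero. Let $\psi$ be a Brauer character of $S$ with $\psi(1)=p$ and
 $|\psi(s)|=1$ for all $p$-regular $s\ne1$. Let $\tau_1,\ldots,\tau_t\in\IBr(S)$
 be distinct and of equal degree, where $t$ divides $p-1$. Then the sum $m$ of
 the multiplicities of the $\tau_i$ in $\psi\beta^0$ is at most $p$.
\end{lem}

\begin{proof}
Put $b=\beta(1)$ and $e=\tau_1(1)$. As $me\le pb$, we may assume that $e<b$. Let
$\Phi$ be the sum of the projective indecomposable characters of the $\tau_i$.
Then $m=|S|^{-1}\sum_s\psi(s)\beta(s)\overline{\Phi(s)}$, where $s$ runs over
the $p$-regular elements. We write $\psi(1)=(p-1)+1$ and apply the
Cauchy--Schwarz inequality to get
\begin{equation}   \label{eq:m}
 m\le(p-1)\frac{b\,\Phi(1)}{|S|}+\sqrt{[\Phi,\Phi]}.
\end{equation}

Let $S=\SL_2(p)$. Its simple modules have dimensions $1,2,\ldots,p$, their
projective covers have dimension at most $2p$, and its Cartan invariants are at
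most~$3$ (see \cite[\S\S3,7]{Al}). Thus $t=1$ and $b=p$, and \eqref{eq:m} gives
$m<2+\sqrt3$. This suffices for $p\ge3$. For $p=2$ we have
$\Phi(1)=[\Phi,\Phi]=2$, whence $m\le\frac23+\sqrt2<3$.

Now let $S$ be a $p'$-group. It is non-abelian and isomorphic to a subgroup of
$\SL_2(\mathbb{C})$. So it is dicyclic, binary tetrahedral, binary octahedral or
binary icosahedral, with respective character degrees
$$(1,1,1,1,2,\ldots,2),\qquad(1,1,1,2,2,2,3),$$
$$(1,1,2,2,2,3,3,4),\qquad(1,2,2,3,3,4,4,5,6).$$
Since $e<b$ we see that $t\le4$. Hence $[\Phi,\Phi]=t\le4$ and
$$b\,\Phi(1)=bte\le2be\sqrt t\le b^2+te^2\le|S|.$$
By \eqref{eq:m} we have $m\le p+1$, and equality forces $t=4$ and $|S|=bte=8$.
In that case $S\cong Q_8$, the $\tau_i$ are its linear characters, and $\beta$
vanishes outside $S'$. Then the four multiplicities coincide, so $4$ divides
$m=p+1$. This is impossible, because $t=4$ divides $p-1$.
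\end{proof}

\begin{thm}   \label{thm:constr}
 Put $N=O_{p'}(G)$ and $L=O_p(G)$. If $N\le Z(G)$ and $C_G(L)\le LN$, then
 Conjecture~A holds for $G$.
\end{thm}

\begin{proof}
Let $\chi\in\Irr(G)$ have defect two, and let
$\eta\times\theta\in\Irr(L\times N)$ lie under $\chi$. We have $L\ne1$, as
$G\ne N$. Since $\chi(1)/\eta(1)$ divides $|G:L|$, Lemma~\ref{aux}(c) applies to
$L$ and $\eta$. In particular $V=L/\Phi(L)$ has order at most $p^2$.

Because $N$ is central, $O_p(G/LN)=1$. Since $C_G(V)/C_G(L)$ is a $p$-group, it
follows that $C_G(V)=LN$. Thus $W=G/LN$ embeds in $\GL(V)$, and by
Lemma~\ref{aux}(a) it is a $p'$-group or contains $\SL_2(p)$.

The members of $\IBr(\chi^0)$ lie over $\theta$ and have $L$ in their kernel.
So they correspond to simple modules of a twisted group algebra of $W$, and
their number is at most $|\IBr(W)|$. If $W$ is a $p'$-group, this is at most
$p^2-1$ by Lemma~\ref{aux}(b). Otherwise it is at most
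$|W:\SL_2(p)|\,|\IBr(\SL_2(p))|\le(p-1)p$. It remains to bound the decomposition
numbers.
\smallskip

(a)~~Let $|L|\le p^2$. If $W$ is a $p'$-group, then $L$ has a complement $H$ in
$G$, and $\sum_\vhi d_{\chi\vhi}^2=[\chi_H,\chi_H]\le|G:H|\le p^2$.

So let $\SL_2(p)\le W$. Then $L=V$ and $\chi(1)_p=p$. Suppose that $\eta\ne1$.
Its stabiliser in $G$ then has index $p^2-1$ and a normal Sylow $p$-subgroup
$P$. As $P/L$ is cyclic, all irreducible characters of $P$ over $\eta$ are
linear. By Clifford theory $p\nmid\chi(1)$, a contradiction. Hence $\eta=1$. Now
$\chi$ is a character of defect zero of $G/L$, and $\chi^0$ is irreducible.
\smallskip

(b)~~Let $L$ be extraspecial with centre $Z$, and let $\eta(1)=p$. The
stabiliser of $\eta$ is $C=C_G(Z)$. Since $W$ acts on $Z=L'$ through the
determinant, $S=C/LN$ equals $W\cap\SL_2(p)$, and $G/C$ is cyclic of order
dividing $p-1$. The Sylow subgroups of $S$ are cyclic or generalised quaternion,
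so $S$ has trivial Schur multiplier. Therefore $\eta\times1_N$ and
$1_L\times\theta$ extend to characters $\hat\eta$ and $\hat\theta$ of $C$
\cite[Thm.~11.7]{Isa}. By the theorems of Clifford and Gallagher,
$$\chi=(\hat\theta\hat\eta\beta)^G\qquad\text{for some }\beta\in\Irr(S).$$
Comparing degrees, we see that $\beta$ has defect zero.

We regard $\psi=\hat\eta^0$ as a Brauer character of $S$, and check that it is
as in Lemma~\ref{lem:mult}; this is classical, see \cite{Is73}. Let $X$ be a
representation affording $\hat\eta$. The matrices $X(v)$, for $v$ in a
transversal of $Z$ in $L$, form a basis of the full matrix algebra. For
$g\in C$, conjugation by $X(g)$ permutes them up to scalars in the way that $g$
permutes $V$. A non-trivial $p$-regular element of $\SL_2(p)$ fixes only the
zero vector. So if $g$ maps to such an element, the trace $|\hat\eta(g)|^2$ of
this conjugation is~$1$.

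Finally let $\vhi\in\IBr(\chi^0)$. As $G/C$ is a cyclic $p'$-group, we have
$\vhi_C=\hat\theta^0(\tau_1+\cdots+\tau_t)$ with distinct $\tau_i\in\IBr(S)$ of
equal degree, where $t$ divides $|G:C|$. By reciprocity for normal subgroups of
$p'$-index (see \cite[Ch.~8]{N}), $d_{\chi\vhi}$ is the sum of the
multiplicities of the $\tau_i$ in $\psi\beta^0$. So $d_{\chi\vhi}\le p$ by
Lemma~\ref{lem:mult}.
\end{proof}

\begin{rem}
Step~(b3) of the proof of \cite[Thm.~2.5]{MNS} asserts that $t\le2$, but larger
orbits occur. Let $p=7$, let $s\in\SL_2(7)$ be an element of order~$3$
normalising a subgroup $Q_8$, and let $\omega$ be a scalar of order~$3$. For
$W=\langle Q_8,\omega s\rangle$ we get $S=Q_8$, and the three non-trivial linear
characters of $S$ form one orbit.
\end{rem}

\begin{proof}[Proof of Theorem~B]
This is Fong's reduction. We use induction on $|G:N|$, where $N=O_{p'}(G)$. Let
$\theta\in\Irr(N)$ lie under $\chi$. The Clifford correspondence over $\theta$
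preserves defects and decomposition numbers \cite[Thm.~9.14]{N}, so we may take
$\theta$ to be $G$-invariant. After passing to an isomorphic ordinary-modular
character triple \cite[Problem~8.13]{N}, we may take $N$ to be central. By the
Hall--Higman lemma, Theorem~\ref{thm:constr} now applies.
\end{proof}

\section{Proof of Theorem C}   \label{sec:C}

Let $(\mathbb{K},\cO,\Bbbk)$ be a large enough $p$-modular system with $\Bbbk$
algebraically closed. We write $k_0(B)$ for the number of irreducible characters
of height zero in a block $B$. We begin with part~(a) of Theorem~C.

\begin{thm}   \label{thm:p2}
 Let $B$ be a $2$-block of $G$ with defect group $D$ which contains a character
 $\chi$ of defect two and satisfies the Alperin--McKay conjecture. Then
 $|D:D'|=4$, $l(B)\le3$, and all decomposition numbers of $B$ are at most~$2$.
\end{thm}

\begin{proof}
Let $|D|=2^d$. For the first claim we may assume that $d>2$, so that $\chi$ has
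height $d-2>0$. Extend $\chi^0$ by zero to all of $G$, and write the result as
$\sum_{\psi\in\Irr(G)}m_\psi\psi$. Computing its norm gives
$\sum_\psi|m_\psi|^2=m_\chi$. If $\psi\in\Irr(B)$ has height zero, then by a
theorem of Brauer $2^dm_\psi$ is an integer whose $2$-adic valuation is the
height of $\chi$ (see \cite[Thm.~3.24]{N}). Thus $|m_\psi|\ge1/4$ for these
$\psi$, and
$$k_0(B)\le16(m_\chi-m_\chi^2)\le4.$$
By hypothesis, the Brauer correspondent $b$ of $B$ in $N_G(D)$ then satisfies
$1\le k_0(b)\le4$.

The block $b$ has a normal defect group. So it is a full matrix algebra over a
twisted group algebra $\cO_\gamma[D\rtimes E]$, where $|E|$ is odd and $\gamma$
is inflated from $E$ (K\"ulshammer; see \cite[Thm.~6.14.1]{Li}). The dimension
of a simple $\mathbb{K}_\gamma[D\rtimes E]$-module over $\lambda\in\Irr(D)$ is
an odd multiple of $\lambda(1)$. Hence the height zero characters of $b$
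correspond to the simple modules of $\mathbb{K}_\gamma[(D/D')\rtimes E]$, and
these have odd dimension. Summing the squares of their dimensions, we get
$$|D:D'|\,|E|\equiv k_0(b)\not\equiv0\pmod8.$$
Therefore $|D:D'|=4$.

By Taussky's theorem \cite[Satz~III.11.9]{Hu}, $D$ has order~$4$ or is dihedral,
semidihedral or generalised quaternion. A block with such a defect group has at
most three simple modules (Brauer and Olsson, see \cite[Thm.~8.1]{Sa}), and its
decomposition numbers are at most~$2$ (Erdmann \cite[Tables]{Er}). If $D$ is
cyclic the block is nilpotent, and both statements are clear.
\end{proof}

We turn to part~(b), using the terminology of \cite{AKO}. Let $\cF$ be a
saturated fusion system on a $p$-group $D$, and let $\alpha$ be a family of
classes in $H^2(\Out_\cF(R),\Bbbk^\times)$, where $R$ runs over representatives
of the $\cF$-classes of $\cF$-centric, $\cF$-radical subgroups. Write $z(-)$ for
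the number of projective simple modules of an algebra. The number of
\emph{weights} is
$$w(\cF,\alpha)=\sum_R z(\Bbbk_\alpha\Out_\cF(R)).$$
We call the summand indexed by $R$ the \emph{contribution} of $R$.

Suppose that $\cF$ and $\alpha$ are the fusion system and the K\"ulshammer--Puig
classes of a block $B$. Alperin's weight conjecture says that
$l(B)=w(\cF,\alpha)$. The ordinary weight conjecture expresses the number of
characters of defect $i$ in $B$ as an alternating sum, each term of which belongs
to a character of defect $i$ of an $\cF$-centric subgroup. (Both are stated in
\cite[\S\S1,2]{KLLS}.) We shall use only that this sum cannot be empty if $B$
has a character of defect~$i$.

In the next lemma, and from now on, groups of order $p^2$ count as groups of
maximal class.

\begin{lem}   \label{lem:max}
 Let $Q$ be a subgroup of a $p$-group $D$ with $C_D(Q)\le Q$. If $Q$ has an
 irreducible character of defect two, then $D$ has maximal class.
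\end{lem}

\begin{proof}
By Lemma~\ref{aux}(c), $Q$ has order $p^2$ or is extraspecial of order $p^3$. So
we may assume that $Q<D$. By Suzuki's criterion (see
\cite[Satz~III.14.23]{Hu}), it suffices to find a subgroup $V$ of order $p^2$
with $C_D(V)=V$. If $|Q|=p^2$, take $V=Q$.

Otherwise, every automorphism of $Q$ which is trivial on $Q/Z(Q)$ is inner. So
$N_D(Q)/Q$ acts faithfully on $Q/Z(Q)$. It thus has order $p$ and moves some
maximal subgroup $V$ of $Q$. The group $Y=QC_D(V)$ normalises $V$. If $Y>Q$, then
$N_D(Q)=N_Y(Q)$ would normalise $V$. Hence $Y=Q$, and $C_D(V)=C_Q(V)=V$.
\end{proof}

Now let $p=3$ and let $D$ have maximal class. If $|D|\ge27$, then $D'=\Phi(D)$
has index~$9$. If $|D|\ge81$, we put $A=C_D(Z_2(D))$. We need the following basic
facts, due to Blackburn (see \cite[\S III.14]{Hu}, and also \cite[\S2]{PS}).
\begin{enumerate}[\rm(i)]
 \item $A$ is characteristic of index $3$ in $D$, and $|C_D(x)|=9$ for all
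  $x\in D\setminus A$.
 \item If $|D|=81$, then $A$ is abelian. If $|D|>81$, then $A$ is metacyclic and
  $\Omega_1(A)=Z_2(D)$. In both cases $\Omega_1(A)\le Z(A)$.
\end{enumerate}
Let $\cR$ be the set of proper subgroups of $D$ which are $\cF$-centric and
$\cF$-radical. It is closed under $\cF$-conjugation.

Suppose that $R\in\cR$ is $2$-generated. Since $R$ is radical, $\Out_\cF(R)$ acts
faithfully on $R/\Phi(R)$. Since $R$ is centric, $\Out_\cF(R)$ contains
$N_D(R)/R\ne1$. So Lemma~\ref{aux}(a) yields
\begin{equation}   \label{eq:SL}
 \SL_2(3)\le\Out_\cF(R)\le\GL_2(3).
\end{equation}
In particular, $\Aut_\cF(R)$ permutes the four maximal subgroups of $R$
transitively.

\begin{lem}   \label{lem:rad}
 Let $R\in\cR$.
 \begin{enumerate}[\rm(a)]
  \item $R$ is $2$-generated, unless $|D|=81$ and $R=A$ is elementary abelian.
  \item $RD'$ is a maximal subgroup of $D$. If $S\in\cR$ and $SD'=RD'$, then $S$
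   is $D$-conjugate to $R$.
  \item If $\sigma\in\Aut_\cF(R)$ normalises $\Aut_D(R)$, then $\sigma$ extends
   to an element of $\Aut_\cF(D)$.
 \end{enumerate}
\end{lem}

\begin{proof}
If $|D|\le27$, then all members of $\cR$ are maximal subgroups of order~$9$, and
(a) and (b) are clear. For these two parts we may thus assume that $|D|\ge81$.

Suppose first that $R\le A$. The automorphisms of $R$ which are trivial on
$\Omega_1(R)$ form a normal $3$-subgroup of $\Aut(R)$ \cite[Thm.~5.3.10]{Go}. By
(ii) this subgroup contains $\Aut_A(R)$. As $R$ is radical, we get
$\Aut_A(R)=\Inn(R)$. As $R$ is centric, this means that $N_A(R)=R$, so $R=A$.
Thus no proper subgroup of $A$ lies in $\cR$.

Next let $x\in D\setminus A$. By (i) we have $C_D(x)=\langle x\rangle Z(D)$, so
every centric subgroup containing $x$ contains $C_D(x)$. Also, the $D$-class of
$x$ is the whole coset $xD'$. Consider any subgroup $X$ with $C_D(x)\le X<D$.
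The $X$-class of $x$ has $|X|/9$ elements and lies in $xX'$. So $|X:X'|\le9$, and
$X$ is $2$-generated. Moreover $XD'=\langle x\rangle D'$ is maximal in $D$. This
proves (a) and the first claim in~(b).

The $N_D(X)$-class of $x$ lies in $x(X\cap D')$, a set of size $|X|/3$. Hence
$|N_D(X):X|=3$, and so every subgroup which properly contains $X$ contains
$N_D(X)$. It follows that the subgroups of $D$ containing $C_D(x)$ form a chain.

Now let $S\in\cR$ with $SD'=RD'$. If this group is $A$, then $R=S=A$. Otherwise
choose $x\in R\setminus A$. Since $S$ meets $xD'$, we may replace $S$ by a
$D$-conjugate which contains $x$. Then $R$ and $S$ belong to the above chain, say
$R\le S$. If $R<S$, then by \eqref{eq:SL} some element of $\Aut_\cF(S)$ maps $R$
into the maximal subgroup $S\cap A$ of $S$. The image is a member of $\cR$
properly contained in $A$, a contradiction. This proves~(b).

For (c), the extension axiom extends $\sigma$ to a morphism $N_D(R)\to D$ in
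$\cF$. By Alperin's fusion theorem \cite[Thm.~I.3.5]{AKO}, this morphism is a
composite of restrictions of $\cF$-automorphisms of $D$ and of members of $\cR$.
By (b), no member of $\cR$ properly contains another. So no
$\Aut_\cF(D)$-conjugate of $N_D(R)$ lies in a member of $\cR$, and only
automorphisms of $D$ occur in the composite.
\end{proof}

\begin{thm}   \label{thm:w}
 If $\cF$ is a saturated fusion system on a $3$-group $D$ of maximal class, then
 $w(\cF,\alpha)\le10$ for every $\alpha$.
\end{thm}

\begin{proof}
For finite groups $K\unlhd H$, Clifford theory gives
\begin{equation}   \label{eq:z}
 z(\Bbbk_\alpha H)\le|H:K|\,z(\Bbbk_\alpha K).
\end{equation}
Indeed, a projective simple module for $H$ lies over a projective simple module
for $K$, and each simple module for $K$ lies under at most $|H:K|$ simple modules
for $H$. The group $\SL_2(3)$ has trivial Schur multiplier and exactly one
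character of defect zero. So by \eqref{eq:SL} and \eqref{eq:z}, a $2$-generated
member of $\cR$ contributes at most~$2$.

The $3'$-group $T=\Out_\cF(D)$ acts faithfully on $D/\Phi(D)$, and $D$
contributes at most $k(T)$. If $|D|=9$, then $\cR$ is empty and
$w(\cF,\alpha)\le8$ by Lemma~\ref{aux}(b). So let $|D|\ge27$, and let $r$ be the
number of $T$-orbits on the four maximal subgroups of $D$. By
Lemma~\ref{lem:rad}(b), the $R\in\cR$ with $RD'$ in a given orbit are all
$\cF$-conjugate. If all members of $\cR$ are $2$-generated, then
Lemma~\ref{aux}(b) gives
\begin{equation}   \label{eq:w}
 w(\cF,\alpha)\le k(T)+2r\le10.
\end{equation}

By Lemma~\ref{lem:rad}(a), we are left with the case where $|D|=81$ and
$A\in\cR$ is elementary abelian. Since $T$ fixes $A$, it is diagonalisable on
$D/D'$. Thus $|T|\le4$, and $|T|\le2$ if $T$ centralises $D/A$.

Let $x\in D\setminus A$, and let $u$ be its image in
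$H=\Aut_\cF(A)\le\GL_3(3)$. Then $\langle u\rangle$ is a Sylow $3$-subgroup of
$H$, and by (i) $u$ has a single Jordan block. For $a\in A$ we have
$(xa)^3=x^3[a,x,x]$, and the homomorphism $a\mapsto[a,x,x]$ has kernel $D'$. So
the elements of order~$3$ in $xA$ lie in a single coset of $D'$. Every
$R\in\cR\setminus\{A\}$ meets $xA$. It also has exponent~$3$, because its maximal
subgroups are all isomorphic to $R\cap A$. By Lemma~\ref{lem:rad}(b), the set
$\cR\setminus\{A\}$ therefore consists of at most one class.

Let $K\le\SL_3(3)$ be the normal closure of $u$ in $H$. Then $O_3(K)=1$ and
$|K|_3=3$. The maximal subgroups of $\SL_3(3)$ are isomorphic to
$C_3^2\rtimes\GL_2(3)$, $\fS_4$ or $C_{13}\rtimes C_3$ (see \cite{Atl}). Hence
$K$ is isomorphic to $\SL_2(3)$, $\fA_4$ or $C_{13}\rtimes C_3$. Projective
$\Bbbk_\alpha K$-modules have dimension divisible by~$3$, so
$z(\Bbbk_\alpha K)\le|K|/9$. The centraliser of $u$ in $\GL_3(3)$ has order~$18$,
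so $|C_H(u)|\le6$. By the Frattini argument $|H:K|\le4$, and $|H:K|\le2$ unless
$u$ is conjugate to $u^{-1}$ in $H$.

If $K\cong\SL_2(3)$ or $\fA_4$, then $z(\Bbbk_\alpha K)\le1$. By \eqref{eq:z},
the contributions of $D$, $A$ and $\cR\setminus\{A\}$ add up to at most $4+4+2$.

Finally let $K\cong C_{13}\rtimes C_3$. Then $H$ induces an abelian group of
automorphisms of $C_{13}$, in which $u$ has order~$3$. So $u$ is not conjugate to
$u^{-1}$ in $H$, and consequently $T$ centralises $D/A$. If there were some
$R\in\cR\setminus\{A\}$, then by Lemma~\ref{lem:rad}(c) a lift of the central
element $-1\in\Out_\cF(R)$ would extend to $D$ and invert $D/A=RA/A$. Hence
$\cR=\{A\}$, and $w(\cF,\alpha)\le2+2\cdot4$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Part~(a) is contained in Theorem~\ref{thm:p2}. For (b), recall that the ordinary
weight conjecture for all blocks implies Alperin's weight conjecture
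(\cite{Ro04}; see \cite[\S2]{KLLS}). So we may assume that $B$ satisfies both.
Let $D$, $\cF$ and $\alpha$ belong to $B$. By the ordinary weight conjecture,
some $\cF$-centric subgroup has a character of defect two. Then $D$ has maximal
class by Lemma~\ref{lem:max}, and $l(B)=w(\cF,\alpha)\le10$ by
Theorem~\ref{thm:w}.
\end{proof}

A second look at \eqref{eq:w} recovers the sharper bounds of
\cite[Cor.~3.8]{MNS}.

\begin{cor}   \label{cor:fine}
 In Theorem~C(b), suppose that $B$ has defect $d\ne4$. Then $l(B)\le9$, and
 $l(B)\le8$ if $d$ is even.
\end{cor}

\begin{proof}
The case $d=2$ was settled in the proof of Theorem~\ref{thm:w}. In all other
cases \eqref{eq:w} holds.

Let $d\ge6$ be even. As $A$ is metacyclic, the power maps make each factor of its
Frattini series an $\Aut(A)$-quotient of $A/\Phi(A)$. If $A\in\cR$, then by
\eqref{eq:SL} all these factors have order~$9$, although $|A|=3^{d-1}$. So the
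orbit $\{A\}$ contributes nothing, and $l(B)\le k(T)+2(r-1)\le8$.

Now let $d$ be odd, and suppose that $l(B)=10$. Then every maximal subgroup of
$D$ has the form $RD'$ with $R\in\cR$ and $\Out_\cF(R)=\GL_2(3)$. By
Lemma~\ref{lem:rad}(c), its stabiliser in $T$ has order divisible by~$4$, and so
is a Klein four group. Such a group does not fix all four maximal subgroups, so
$|T|>4$. As $T$ embeds in a Sylow $2$-subgroup $SD_{16}$ of $\GL_2(3)$, either
$T\cong D_8$ and $r=2$, or $T\cong SD_{16}$ and $r=1$. In both cases
$k(T)+2r=9$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~L.~Alperin, \emph{Local Representation Theory}. Cambridge
 University Press, 1986.

\bibitem{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion Systems in
 Algebra and Topology}. Cambridge University Press, 2011.

\bibitem{Atl} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and
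 R.~A.~Wilson, \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{DRV} A.~D\'iaz, A.~Ruiz and A.~Viruel, All $p$-local finite groups of
 rank two for odd prime $p$. \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007),
 1725--1764.

\bibitem{Er} K.~Erdmann, \emph{Blocks of Tame Representation Type and Related
 Algebras}. Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{Go} D.~Gorenstein, \emph{Finite Groups}. Second edition, Chelsea, 1980.

\bibitem{GP} V.~Grazian and C.~Parker, Saturated fusion systems on $p$-groups of
 maximal class. arXiv:2011.05011.

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}. Springer, 1967.

\bibitem{Is73} I.~M.~Isaacs, Characters of solvable and symplectic groups.
 \emph{Amer. J. Math.} \textbf{95} (1973), 594--635.

\bibitem{Isa} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}. Academic
 Press, 1976.

\bibitem{KLLS} R.~Kessar, M.~Linckelmann, J.~Lynd and J.~Semeraro, Weight
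 conjectures for fusion systems. \emph{Adv. Math.} \textbf{357} (2019);
 arXiv:1810.01453.

\bibitem{La} P.~Landrock, On the number of irreducible characters in a
 $2$-block. \emph{J. Algebra} \textbf{68} (1981), 426--442.

\bibitem{Li} M.~Linckelmann, \emph{The Block Theory of Finite Group Algebras,
 Vol.~II}. Cambridge University Press, 2018.

\bibitem{MNS} G.~Malle, G.~Navarro and B.~Sambale, On defects of characters and
 decomposition numbers. \emph{Algebra Number Theory} \textbf{11} (2017),
 1357--1384. Our references are to the preprint arXiv:1611.01284.

\bibitem{N} G.~Navarro, \emph{Characters and Blocks of Finite Groups}. Cambridge
 University Press, 1998.

\bibitem{NST} G.~Navarro, B.~Sambale and P.~H.~Tiep, Characters and Sylow
 $2$-subgroup abelianization. \emph{J. Pure Appl. Algebra} \textbf{222} (2018).

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture. Preprint,
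 September 2026, github.com/openai/math.

\bibitem{PS} C.~Parker and J.~Semeraro, Fusion systems on maximal class
 $3$-groups of rank two revisited. arXiv:1809.01957.

\bibitem{Ro04} G.~R.~Robinson, Weight conjectures for ordinary characters.
 \emph{J. Algebra} \textbf{276} (2004), 761--775.

\bibitem{Ro08} G.~R.~Robinson, Large character heights, $Qd(p)$, and the
 ordinary weight conjecture. \emph{J. Algebra} \textbf{319} (2008), 657--679.

\bibitem{Ru} L.~Ruhstorfer, The Alperin--McKay conjecture for the prime $2$.
 arXiv:2204.06373.

\bibitem{RV} A.~Ruiz and A.~Viruel, The classification of $p$-local finite
 groups over the extraspecial group of order $p^3$ and exponent $p$.
 \emph{Math. Z.} \textbf{248} (2004), 45--65.

\bibitem{Sa} B.~Sambale, \emph{Blocks of Finite Groups and Their Invariants}.
 Lecture Notes in Math. 2127, Springer, 2014.

\end{thebibliography}

\end{document}
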